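\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{ex}[df]{Example}

\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\boom}{\hfill$\blacksquare$\par\medskip}
\newcommand{\LAgpd}{${\cal LA}$-groupoid}
\newcommand{\R}{\mathbb R}
\newcommand{\gpd}{\rightrightarrows}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\hs}{\heartsuit}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\td}{\widetilde\delta}
\newcommand{\ba}{{\bf a}}
\newcommand{\ri}{\overrightarrow}
\newcommand{\ddt}[1]{\left.\frac{d}{dt}#1\right|_0}

\begin{document}

\title{{\bf DOUBLE LIE ALGEBROIDS BY CONTRACTION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Mackenzie's theorem that the bracket
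of an \LAgpd\ prolongs to the Lie algebroid of its groupoid structure, and
that the two orders of differentiating a double Lie groupoid give canonically
isomorphic results.

The prolonged structure is obtained as a limit of rescaled copies of the given
one, so its axioms hold by continuity. Letting sections depend on the scaling
parameter reduces its three defining relations to one. The isomorphism then
follows by differentiating the formula for a right-invariant vector field.
The tangent Lie algebroid and the Lie algebroid isomorphism $TAG\cong ATG$ are
not assumed, and are recovered as special cases.
\end{abstract}

In \cite{M1} and \cite{M2} Mackenzie attached a double Lie algebroid to every
double Lie groupoid $(S;H,V;M)$. Differentiating vertically and then
horizontally gives $A^2S=A(A_VS)$, a Lie algebroid over $AV$. The opposite
order gives $A_2S=A(A_HS)$, a Lie algebroid over $AH$. The main result of
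\cite{M2} has three parts:
\begin{itemize}
\item for any \LAgpd\ $\Om$ over $G$, the Lie algebroid structure of
$\Om\to G$ prolongs to $A\Om\to AG$;
\item the canonical involution of $T^2S$ restricts to an isomorphism of double
vector bundles $A^2S\to A_2S$;
\item this map carries the prolonged structure of $A^2S\to AH$ to the Lie
algebroid of the groupoid $A_HS\gpd AH$.
\end{itemize}
These are Theorems 1.14, 2.2 and 2.3 of the arXiv version of \cite{M2}. We
prove them below as Theorems \ref{thm:Om}, \ref{thm:dvb} and \ref{thm:main}.
The applications to affinoids and Poisson geometry in \cite{M2} are not
treated.

In \cite{M2} the prolonged bracket is prescribed on two kinds of generators and
extended by the Leibniz rule, which calls for consistency checks. The
isomorphism is then verified case by case, using flows, conjugation by
bisections, and the lifting calculus of \cite{MX2}. Shorter derivations are
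now possible if one assumes enough theory. One may regard $A\Om$ as a Lie
subalgebroid of the tangent Lie algebroid $T\Om\to TG$ and restrict the
isomorphism of Mackenzie and Xu \cite[7.1]{MX1}. Bursztyn, Cabrera and del Hoyo
\cite{BCH} develop the fibred products needed for this, and also describe the
prolongation by duality with Poisson groupoids. One may pass to supergroupoids,
following Mehta \cite{Mehta}. Or one may regard $A\Om$ as a normal bundle and
use the compatibility of normal bundles and deformation spaces with the Lie
functor; see Mohsen \cite{Mohsen}, Obster \cite{Obster}, and the account of
Hudson's work in \cite{Mein}. The tangent route takes the case $S=G\times G$ of
the theorem as given, and the normal bundle route rests on a generalization of
the theorem.

The proof here uses none of these results. In \S\ref{sect:prol} we rescale
$\Om$ transversally to its identities by a factor $t$, and let $t$ tend to
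zero. We allow sections to depend on $t$, so that both kinds of generators
become instances of one construction, with a single bracket relation. In
\S\ref{sect:double} we check that relation in $A_2S$. The only analytic input
is that a smooth function vanishing at $t=0$ is smoothly divisible by $t$.

Rescaling is a borrowed idea. For Lie algebras it is the contraction of
\.{I}n\"on\"u and Wigner \cite{IW}. It underlies the deformation spaces just
mentioned (see also \cite{BBLM}), and Lemma \ref{lem:limit} is a form of the
standard lemma which makes them functorial. Fernandes and M\u{a}rcu\c{t}
\cite{FM} use such a limit to describe the linear approximation of a Lie
algebroid. The use of first-order families is the familiar device of dual
numbers, and Lemma \ref{lem:ri} is a version for families of
\cite[Lemma 2.4]{M2}. For a normal bundle analogue of Theorem \ref{thm:dvb}, see
\cite{K}. Our contribution is to combine these ideas so that the limit defines
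the prolonged structure, and no separate argument is needed for the Lie
algebroid axioms, for consistency, or for core sections.

Notation follows \cite{M2}, and manifolds are Hausdorff and second countable.
We identify the base of a Lie groupoid $G\gpd M$ with its identities, so that
{\em the source is an idempotent map $\alpha\colon G\to G$ with fixed set $M$}.
The Lie algebroid $AG\subseteq TG$ consists of the initial velocities of curves
which start in $M$ and stay in one $\alpha$-fibre. Its anchor is the restriction
of $T(\beta)$, and its bracket is that of right-invariant vector fields. For a
manifold $N$, the canonical involution $J_N$ of $T^2N$ reverses the order of
two differentiations. It is natural, meaning that $J\circ T^2(f)=T^2(f)\circ J$
for smooth $f$, and it exchanges the two vector bundle structures $p_{TN}$ and
$T(p_N)$.

\section{\bf THE PROLONGED STRUCTURE OF AN ${\cal LA}$-GROUPOID}
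\label{sect:prol}

We first extend the Lie functor to certain families of maps between Lie
groupoids $G\gpd M$ and $G'\gpd M'$.

\begin{df}
A {\em star family} is a smooth map $\R\times G\to G'$,
$(t,g)\mapsto\phi_t(g)$, such that
$\alpha'\circ\phi_t=\phi_0\circ\alpha$ for all $t$. It induces
$$
A(\phi)\colon AG\to AG',\qquad \ddt{g_t}\mapsto\ddt{\phi_t(g_t)}.
$$
\end{df}

Here $g_t$ has constant source $g_0$. The curve $\phi_t(g_t)$ then has constant
source $\phi_0(g_0)$, so its velocity does lie in $AG'$. A single map is
regarded as a constant family.

Call a chart $W\cong U\times\R^k$ of $G$, with $U\subseteq\R^n$ open,
{\em adapted} if $\alpha(x,y)=(x,0)$ in it. Each $m\in M$ lies in arbitrarily
small adapted charts. Indeed, take for $x$ coordinates on $M$ composed with
$\alpha$, and for $y$ local defining functions of $M$. Then shrink the chart so
that $y$ ranges over a ball, and identify the ball with $\R^k$, fixing $0$.

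Let $AW$ be the part of $AG$ over $W\cap M$, and give the velocity of
$t\mapsto(x,ty)$ the coordinates $(x,y)$. The {\em dilations}
$$
\delta_t\colon AW\to W,\qquad \delta_t(x,y)=(x,ty),
$$
are diffeomorphisms for $t\neq0$. For maps $F_t$ defined for $t\neq 0$, we write
$F_t\to F$ if $(t,z)\mapsto F_t(z)$ extends smoothly to $t=0$ with value $F(z)$.
Such limits commute with differentiation in $z$.

\begin{lem}\label{lem:limit}
Let $\phi$ be a star family, and let $W,W'$ be adapted charts with dilations
$\delta_t,\delta'_t$, such that $\phi_t(W)\subseteq W'$ for all $t$. Then
$(\delta'_t)^{-1}\circ\phi_t\circ\delta_t\to A(\phi)$ on $AW$.
\end{lem}

\pf
The star condition says that $\phi_t(x,y)=(f(x),\psi(t,x,y))$ with
$\psi(0,x,0)=0$. The map in question is therefore
$$
(x,y)\mapsto\bigl(f(x),\ \psi(t,x,ty)/t\bigr).
$$
The numerator is smooth and vanishes at $t=0$. So the quotient extends smoothly,
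with value $\ddt{\psi(t,x,ty)}$, which is the second coordinate of
$A(\phi)(x,y)$.
\boom

If $W$ is adapted for $G$, then $TW$ is adapted for the tangent groupoid
$TG\gpd TM$, with dilations
$\delta^T_t(x,y,\dot x,\dot y)=(x,ty,\dot x,t\dot y)$. Differentiate
$(s,t)\mapsto(x+s\dot x,\,t(y+s\dot y))$ at the origin in the two possible
orders. This gives the points of $T(AW)$ and of $A(TW)$ with coordinates
$(x,y,\dot x,\dot y)$. Hence $J_G$ restricts to a diffeomorphism
$j_G\colon TAG\to ATG$, and
\begin{equation}\label{eq:Tdelta}
T(\delta_t)=\delta^T_t\circ j_G.
\end{equation}

Now let $(\Om;G,A;M)$ be an \LAgpd. Thus $\Om\gpd A$ is a Lie groupoid,
$\Om\to G$ and $A\to M$ are Lie algebroids, and the groupoid structure maps of
$\Om$ are Lie algebroid morphisms over those of $G$. In addition, the source
$\ta$ maps each fibre $\Om_g$ onto $A_{\alpha g}$. The manifold
$A\Om\subseteq T\Om$ inherits from $T\Om\to\Om$ and $T\Om\to TG$ its vector
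bundle structures over $A$ and over $AG$.

We regard $\ta$ as a Lie algebroid morphism $\Om\to\Om$. It commutes with the
anchor $\widetilde a\colon\Om\to TG$, so $\widetilde a$ is a constant star
family, and we may put
$$
\ba=j_G^{-1}\circ A(\widetilde a)\colon A\Om\to TAG.
$$
If $\xi$ is a star family of sections of $\Om$, then $A(\xi)$ is a section of
$A\Om\to AG$. The star condition says that $\xi_t$ is $\ta$-related to $\xi_0$.
Lie algebroid morphisms preserve brackets of related sections \cite{HM}, so
$[\xi,\eta]_t=[\xi_t,\eta_t]$ is a star family whenever $\xi$ and $\eta$ are.

Both kinds of generators in \cite{M2} arise in this way. The {\em star sections}
are the constant star families of sections. The {\em core} is the vector bundle
$K=(\ker\ta)|_M$, and $\kappa\in\Ga K$ has the {\em core section}
$$
\kappa^\hs(w)=T(0)(w)+\ddt{\,t\kappa(m)},\qquad w\in A_mG,
$$
where $0\colon G\to\Om$ is the zero section and the sum is taken in $T_{0_m}\Om$.
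For any section $\zeta$ of $\ker\ta$, the families $t\zeta$ and $t^2\zeta$ are
star families, and the chain rule gives
\begin{equation}\label{eq:core}
A(t\zeta)=(\zeta|_M)^\hs,\qquad A(t^2\zeta)=0.
\end{equation}
Each $\kappa\in\Ga K$ extends to a section of $\ker\ta$, namely the groupoid
product $\overline\kappa(g)=\kappa(\beta g)\,0_g$. For a star section $\xi$, the
bracket $[\xi,\overline\kappa]$ is $\ta$-related to $[\xi,0]=0$, so
$D_\xi(\kappa)=[\xi,\overline\kappa]|_M$ lies in $\Ga K$.

\begin{thm}\label{thm:Om}
There is a unique Lie algebroid structure on $A\Om\to AG$ with anchor $\ba$
such that
\begin{equation}\label{eq:one}
[A(\xi),A(\eta)]=A([\xi,\eta])
\end{equation}
for all star families of sections $\xi,\eta$. It is also the unique structure
with anchor $\ba$ which satisfies Mackenzie's relations
\begin{equation}\label{eq:three}
[A(\xi),A(\eta)]=A([\xi,\eta]),\qquad
[A(\xi),\kappa^\hs]=D_\xi(\kappa)^\hs,\qquad
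[\kappa^\hs,\lambda^\hs]=0
\end{equation}
for all star sections $\xi,\eta$ and all $\kappa,\lambda\in\Ga K$.
\end{thm}

This is the {\em prolonged structure}. Its construction uses the following
local frames.

\begin{lem}\label{lem:frame}
Each $m\in M$ lies in an adapted chart $W$ for which $\Om|_W$ carries an
adapted chart, with dilations $\td_t$, such that:
\begin{enumerate}
\item[\rm(i)] for $t\neq0$, $\td_t\colon A\Om|_{AW}\to\Om|_W$ is a vector bundle
isomorphism over $\delta_t$;
\item[\rm(ii)] $A\Om|_{AW}$ has a frame $e_i=A(\epsilon_i)$, where each
$\epsilon_i$ is a star section or a family $t\overline\kappa$, and
$\td_t\circ e_i=(\epsilon_i)_t\circ\delta_t$.
\end{enumerate}
\end{lem}

\pf
Every $X\in\Ga A$ extends to a star section. To see this, choose
$\xi'\in\Ga\Om$ with $\ta\circ\xi'=X\circ\alpha$, using the fibrewise
surjectivity of $\ta$. Then $\kappa=\xi'|_M-X$ lies in $\Ga K$, and
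$\xi'-\overline\kappa$ is the required section.

Since $\Om_m=A_m\oplus K_m$, there are star sections $\xi_a$ and sections
$\kappa_b\in\Ga K$ such that the $\xi_a$ and $\overline\kappa_b$ form a frame of
$\Om$ over a small adapted chart $W\ni m$. Give the point
$\sum u_a\xi_a(x,y)+\sum v_b\overline\kappa_b(x,y)$ the coordinates $(x,y,u,v)$.
Then $\ta(x,y,u,v)=(x,0,u,0)$, so this chart is adapted and
$$
\td_t(x,y,u,v)=(x,ty,u,tv).
$$
On $A\Om$ the projection to $AG$ is $(x,y)$, and $(u,v)$ are linear fibre
coordinates. This gives (i). The standard frame for these fibre coordinates
consists of the $A(\xi_a)$ and the $A(t\overline\kappa_b)$, and the formula for
$\td_t$ gives (ii).
\boom

\noindent{\sc Proof of Theorem \ref{thm:Om}.}\
Work over $AW$, with $W$ as in Lemma \ref{lem:frame}. For $t\neq0$, pull the Lie
algebroid structure of $\Om|_W$ back along $\td_t$. This gives a Lie algebroid
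structure $(\ba_t,[\ ,\ ]_t)$ on the fixed vector bundle $A\Om|_{AW}$. By
(\ref{eq:Tdelta}) and Lemma \ref{lem:limit},
$$
\ba_t=T(\delta_t)^{-1}\circ\widetilde a\circ\td_t
=j_G^{-1}\circ(\delta^T_t)^{-1}\circ\widetilde a\circ\td_t\ \to\ \ba.
$$
For a star family of sections $\xi$, put
$\xi^t=\td_t^{-1}\circ\xi_t\circ\delta_t$. Lemma \ref{lem:limit} gives
$\xi^t\to A(\xi)$, and so
\begin{equation}\label{eq:conv}
[\xi^t,\eta^t]_t=[\xi,\eta]^t\ \to\ A([\xi,\eta]).
\end{equation}
Since $\epsilon_i^t=e_i$ for all $t\neq 0$, the brackets $[e_i,e_j]_t$ in
particular extend smoothly to $t=0$. For $\sigma=\sum\sigma_ie_i$ and
$\tau=\sum\tau_je_j$ we have
$$
[\sigma,\tau]_t=\sum_{i,j}\sigma_i\tau_j[e_i,e_j]_t
+\sum_j\ba_t(\sigma)(\tau_j)\,e_j-\sum_i\ba_t(\tau)(\sigma_i)\,e_i .
$$
The right side extends smoothly to $t=0$, where it defines a bracket
$[\ ,\ ]_0$. The same formula shows that $\sigma^t\to\sigma$ and $\tau^t\to\tau$
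imply $[\sigma^t,\tau^t]_t\to[\sigma,\tau]_0$. The Lie algebroid axioms hold for
$t\neq0$, and hence hold for $(\ba,[\ ,\ ]_0)$ by continuity. Likewise
(\ref{eq:conv}) becomes (\ref{eq:one}).

The anchor and (\ref{eq:one}) determine a bracket on every open subset of $AW$,
because the $A(\epsilon_i)$ are a frame. The local structures therefore agree on
overlaps, and define a unique global one.

Finally, apply (\ref{eq:one}) to the pairs $(\xi,\eta)$,
$(\xi,t\overline\kappa)$ and $(t\overline\kappa,t\overline\lambda)$. By
(\ref{eq:core}) this gives (\ref{eq:three}). Those relations also prescribe every
$[e_i,e_j]$, so together with $\ba$ they determine the structure.
\boom

\begin{ex}\rm\label{ex:tangent}
Given a Lie algebroid $A\to M$, let $\Om=A\times A$ be the pair groupoid over
$G=M\times M$, so that $A\Om\to AG$ is $TA\to TM$. For $X\in\Ga A$, the star
families $X\times X$ and $tX\times0$ induce $T(X)$ and the core section
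$\widehat X$. Relation (\ref{eq:one}) gives
$$
[T(X),T(Y)]=T([X,Y]),\qquad [T(X),\widehat Y]=\widehat{[X,Y]},\qquad
[\widehat X,\widehat Y]=0.
$$
So Theorem \ref{thm:Om} constructs the tangent Lie algebroid of
\cite[5.1]{MX1}.
\end{ex}

\section{\bf THE TWO LIE FUNCTORS ON A DOUBLE LIE GROUPOID}
\label{sect:double}

Let $(S;H,V;M)$ be a double Lie groupoid. The vertical groupoid $S\gpd H$ has
source $\ta_V$, target $\tb_V$ and multiplication $\mu$. The horizontal groupoid
$S\gpd V$ has source $\ta_H$. The structure maps of each are morphisms of the
other.

Their Lie algebroids $A_VS\to H$ and $A_HS\to V$ are \LAgpd s
\cite[\S4]{M1}. The groupoid structures $A_VS\gpd AV$ and $A_HS\gpd AH$ are the
restrictions of the tangent groupoids $TS\gpd TV$ and $TS\gpd TH$. Thus
$A^2S=A(A_VS)$ and $A_2S=A(A_HS)$ are both submanifolds of $T^2S$.

\begin{thm}\label{thm:dvb}
The involution $J_S$ maps $A^2S$ onto $A_2S$. Its restriction
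$j_S\colon A^2S\to A_2S$ is an isomorphism of double vector bundles which is the
identity on $AH$ and on $AV$.
\end{thm}

\pf
For a manifold $N$, let $z_N\colon TN\to TN$ be multiplication by zero. In any
Lie groupoid $G$, the submanifold $AG\subseteq TG$ is the set on which
$T(\alpha)=z_G$. Both maps are linear in the coordinates of an adapted chart, so
$TAG\subseteq T^2G$ is the set on which $T^2(\alpha)=T(z_G)$.

Apply the second description to $S\gpd H$, and the first to $A_VS\gpd AV$. This
gives
$$
A^2S=\{\Xi\in T^2S\mid T^2(\ta_V)(\Xi)=T(z_S)(\Xi),\ \
T^2(\ta_H)(\Xi)=z_{TS}(\Xi)\}.
$$
The same equations with $H$ and $V$ exchanged define $A_2S$. Now $J_S$ commutes
with $T^2(\ta_V)$ and $T^2(\ta_H)$, and conjugates $T(z_S)$ into $z_{TS}$. So it
exchanges the two submanifolds.

The vector bundle structures of $A^2S$ over $AH$ and $AV$ are restrictions of
$T(p_S)$ and $p_{TS}$ respectively. For $A_2S$ the roles are reversed. Since
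$J_S$ exchanges these two structures, the result follows.
\boom

\begin{thm}\label{thm:main}
The map $j_S$ is an isomorphism of Lie algebroids over $AH$, from the prolonged
structure on $A^2S$ to the Lie algebroid of $A_HS\gpd AH$. It is also an
isomorphism of Lie algebroids over $AV$, from the Lie algebroid of
$A_VS\gpd AV$ to the prolonged structure on $A_2S$.
\end{thm}

The proof uses two lemmas. The first concerns an arbitrary Lie groupoid $G$.

\begin{lem}\label{lem:vf}
For a star family of vector fields $Z_t\colon G\to TG$, the map
$Z^\sim=J_G\circ A(Z)$ is a vector field on $AG$. For two such families,
$[Y^\sim,Z^\sim]=[Y,Z]^\sim$.
\end{lem}

\pf
In an adapted chart, (\ref{eq:Tdelta}) and Lemma \ref{lem:limit} give
$$
\delta_t^*Z_t=T(\delta_t)^{-1}\circ Z_t\circ\delta_t\ \to\
j_G^{-1}\circ A(Z)=Z^\sim .
$$
So $Z^\sim$ is a vector field. Now let $t\to0$ in
$[\delta_t^*Y_t,\delta_t^*Z_t]=\delta_t^*[Y_t,Z_t]$.
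\boom

Let $\xi$ be a star family of sections of $A_VS$, and let $\ri{\xi}_t$ be the
corresponding right-invariant vector fields on $S\gpd H$. Thus
\begin{equation}\label{eq:ri}
\ri{\xi}_t(s)=T(\mu)\bigl(\xi_t(\tb_Vs),\,0_s\bigr).
\end{equation}
The map $\ta_H$ is an endomorphism of the groupoid $S\gpd H$, and the induced
endomorphism of $A_VS$ relates $\xi_t$ to $\xi_0$. Hence $\ta_H$ relates
$\ri{\xi}_t$ to $\ri{\xi}_0$. In other words, $\ri{\xi}$ is a star family of
vector fields on the horizontal groupoid $S\gpd V$. It therefore induces a
vector field $(\ri{\xi})^\sim$ on $A_HS$.

\begin{lem}\label{lem:ri}
The right-invariant vector field on $A_HS\gpd AH$ determined by the section
$j_S\circ A(\xi)$ is $(\ri{\xi})^\sim$.
\end{lem}

\pf
Take $\zeta=\ddt{s_t}\in A_HS$, and put $w=T(\tb_V)(\zeta)\in AH$. Setting $s=s_t$
in (\ref{eq:ri}) and differentiating at $t=0$ gives
$$
A(\ri{\xi})(\zeta)=T^2(\mu)\bigl(A(\xi)(w),\,T(0)(\zeta)\bigr),
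$$
where $0\colon S\to TS$ is the zero section. Apply $J_S$. The involution is
natural with respect to $\mu$ and to the inclusion of the composable pairs in
$S\times S$. It also sends $T(0)(\zeta)$ to the zero vector $0_\zeta$. Hence
$$
(\ri{\xi})^\sim(\zeta)=T^2(\mu)\bigl((j_S\circ A(\xi))(w),\,0_\zeta\bigr).
$$
The groupoid $A_HS\gpd AH$ has multiplication $T(\mu)$ and target $T(\tb_V)$. So
this is formula (\ref{eq:ri}) for that groupoid and the section
$j_S\circ A(\xi)$.
\boom

\noindent{\sc Proof of Theorem \ref{thm:main}.}\
Pull the Lie algebroid structure of $A_2S\to AH$ back to $A^2S$ along $j_S$. By
Theorem \ref{thm:Om}, it is enough to show that the result has anchor $\ba$ and
satisfies (\ref{eq:one}).

The anchor of $A_VS$ is the restriction of $T(\tb_V)$, so
$\ba=J_H\circ T^2(\tb_V)$ on $A^2S$. The pulled-back anchor is
$T^2(\tb_V)\circ J_S$. These agree by naturality of $J$.

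For star families of sections $\xi,\eta$, Lemma \ref{lem:vf} applied to
$S\gpd V$ gives
$$
\bigl[(\ri{\xi})^\sim,(\ri{\eta})^\sim\bigr]
=\bigl[\ri{\xi},\ri{\eta}\bigr]^\sim
=\bigl(\ri{[\xi,\eta]}\bigr)^\sim .
$$
By Lemma \ref{lem:ri}, this says that
$[j_S\circ A(\xi),\,j_S\circ A(\eta)]=j_S\circ A([\xi,\eta])$, which is
(\ref{eq:one}).

The second assertion is the first with $H$ and $V$ exchanged, since
$J_S^{-1}=J_S$.
\boom

\begin{ex}\rm
For a Lie groupoid $G\gpd M$, take $S=G\times G$ with $H=M\times M$ and $V=G$.
Then $A^2S=TAG$, $A_2S=ATG$ and $j_S=j_G$. By Example \ref{ex:tangent} and
Theorem \ref{thm:main}, $j_G$ identifies the tangent Lie algebroid of $AG$ with
the Lie algebroid of $TG\gpd TM$. This is the isomorphism of
\cite[7.1]{MX1}.
\end{ex}

\end{document}
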